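\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,allcolors=teal]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\LP}{\mathsf{LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Beating $1-1/e$ for Query-Commit Matching on General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In query-commit matching, each edge of a known graph is realized independently with a known probability. An algorithm learns whether an edge is realized only by querying it, and must add the edge to its matching if it is. The benchmark is the maximum matching of the realized graph. Ratios above $1-1/e$ are known for bipartite graphs. For general graphs, the best known ratios are $0.573$ in the unweighted case (Costello, Tetali and Tripathi, ICALP 2012) and $0.535$ in the edge-weighted case (MacRury and Ma, STOC 2024).

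We show that $1-1/e$ can be beaten on general graphs, by giving a polynomial-time $0.65$-approximation for the unweighted problem. The algorithm follows the suggestions of the offline optimum while they are reliable, and then switches to Greedy. We lower bound the matching rate of Greedy by an argument that allows arbitrary short cycles and large probabilities. For edge-weighted general graphs, we show that Greedy with vertex prices achieves $1-1/\sqrt{2e}-\epsilon\approx 0.571$, and $1-1/e-\epsilon$ when the graph has no triangle.
\end{abstract}

\section{Introduction}

Stochastic matching with commitment goes back to Chen et al.~\cite{CIKMR09}, who were motivated by kidney exchange and online dating. In kidney exchange, a vertex is a patient with an incompatible donor, and an edge is a possible swap. Medical records give the probability that a swap is feasible. A test settles the question, and a successful test is followed by the transplants. The graph in this application need not be bipartite.

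We study the \emph{query-commit} model of Costello, Tetali and Tripathi~\cite{CTT12}. Each edge $e$ of a known graph $G(V,E)$ is realized independently with a known probability $p_e$. The algorithm repeatedly queries an edge whose endpoints are unmatched, and must match the edge if it is realized. Its approximation ratio is the infimum of $\E[\ALG]/\E[\OPT]$, where $\ALG$ is the size (or weight) of its matching and $\OPT$ is that of a maximum matching in the realized graph.

Progress on bipartite graphs has been steady. Gamlath, Kale and Svensson~\cite{GKS19} obtained $1-1/e$ with edge weights, and a series of works~\cite{DF23,CHLT25,HSWZ25,PT26} raised the ratio to $0.698$. Without edge weights, $0.705$ is known~\cite{CHS24}. General graphs have lagged behind. To our knowledge, the unweighted ratio $0.573$ of~\cite{CTT12} has not been improved since 2012. With edge weights, Fu et al.~\cite{FTWWZ21} obtained $8/15$, and MacRury and Ma~\cite{MM24} obtained $0.535$.

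\subsection{Discussion on Natural Algorithms}

The \textsc{Greedy} algorithm scans the edges in some order and queries every edge whose endpoints are unmatched. Its matching is maximal in the realized graph, so its ratio is at least $0.5$. A uniformly random order does no better, even when all probabilities are $1$~\cite{DF91}. The order given by \textsc{Ranking} achieves $1-1/e$ on bipartite graphs~\cite{KVV90}, but its best known guarantee on general graphs is $0.560$~\cite{DY26}.

A second approach is to follow the offline optimum. Say that an edge has \emph{suggestion rate} $s$ if, given that it is realized, it belongs to the maximum matching with probability $s$. Matching such an edge gains $1$ and lowers the optimum by at most $2-s$ in expectation~\cite{CTT12}. This is a good trade when $s$ is large, but all suggestion rates may be close to $0$.

A third approach lets the vertices arrive in random order and applies a contention resolution scheme~\cite{FTWWZ21,MM24}. No such scheme is better than $(1+e^{-2})/2\approx0.568$-selectable~\cite{FTWWZ21}. These approaches leave the following question open.

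\begin{quote}
\emph{Is the ratio $1-1/e$ attainable for query-commit matching on general graphs?}
\end{quote}

\subsection{Our Results}

For unweighted graphs, we show that this ratio can be exceeded.

\paragraph{Main Idea of the Algorithm.}
Our algorithm resembles the one that Feng, Li and Wu~\cite{FLW26} used to beat $1-1/e$ for online matching with known i.i.d.\ edge arrivals. Their algorithm first follows an offline solution and then runs \textsc{Greedy}. The two parts complement each other: if following the offline solution is not good enough, then the graph has many spare edges, and these keep the matching rate of \textsc{Greedy} high. In our setting, spare edges take the following form. If all suggestion rates are below $1/T$, then there is a fractional matching $x$ of value at least $\E[\OPT]$ with $p_e\ge Tx_e$ on every edge.

\begin{tcolorbox}[title=Suggest-then-Greedy (outline)]
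\begin{enumerate}
\item While some edge has suggestion rate at least about $0.462$, query it.
\item Compute a maximum fractional matching $x$ of the remaining graph subject to $x_e\le p_e/2.16$. Run \textsc{Greedy} in a random order in which edge $e$ arrives at rate $x_e$.
\end{enumerate}
\end{tcolorbox}

\begin{tcolorbox}[colback=gray!15,colframe=gray!15]
{\bf Main Theorem.} \textsc{Suggest-then-Greedy} runs in polynomial time and is a $0.65$-approximation for unweighted query-commit matching on general graphs.
\end{tcolorbox}

For edge-weighted general graphs we give a second algorithm, \textsc{Priced Greedy}, with ratio $1-1/\sqrt{2e}-\epsilon\approx0.571$. It improves on $0.535$ but falls short of $1-1/e$. On triangle-free graphs it achieves $1-1/e-\epsilon$, where the scheme of~\cite{MM24} gives $0.563$. We also give a small edge-weighted instance on which no algorithm exceeds $48/55<0.873$.

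\paragraph{Remark:}
The algorithm of~\cite{CTT12} also has two phases, and our first phase and its accounting are theirs. Their second phase works with random bipartitions of the vertices. Our improvement comes entirely from the new second phase and its analysis.

\subsection{Our Techniques}

As in~\cite{FLW26}, we measure the matching rate of \textsc{Greedy}, which is the total rate of the edges whose endpoints are both free. Suppose that every vertex has total rate $1$. If different vertices were free independently, a vertex would be free at time $t$ with probability $1/(1+t)$, and \textsc{Greedy} would collect a fraction $T/(1+T)$ of $x$. Calculations of this kind are known to be valid for suitable schemes on trees~\cite{MM24} and for vanishing probabilities~\cite{MMN24}. We can assume neither, so we must control correlations.

\paragraph{Upper Bounding Free Vertices.}
A vertex cannot stay free if the first edge to arrive at one of its neighbors leads to it. Gravin, Tang and Wang~\cite{GTW21} used these events on bipartite graphs, and noted that they are independent when there is no triangle. In general they are dependent, but every edge affects at most two of them. We can therefore decouple them by Finner's inequality~\cite{Fin92}. For the constant rates in our second phase, the resulting bound is as good as the Poisson bound that independence would give.

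\paragraph{Lower Bounding Free Edges.}
An edge $uv$ stays free if the neighbors of $u$ and $v$ are taken quickly by other vertices. Feng, Li and Wu analyze their constrained \textsc{Greedy} through an auxiliary run that is independent of the constraint. Our auxiliary run is \textsc{Greedy} with $u$ and $v$ deleted. We apply the bound on free vertices to this run and then use Jensen's inequality. The deletion causes an error that depends on the large values of $x$ around $uv$. This error can be substantial for one edge, but in total it can be charged to the edges that cause it. Those edges can pay, because they face less competition and can stay active for longer.

\paragraph{Graphs with Edge Weights.}
The accounting of the first phase fails with weights. Instead we set a price $y_u$ on each vertex and sort the edges by $w_{uv}-y_u-y_v$. Every vertex $v$ then sees its edges in decreasing order of $w_{uv}-y_u$. Thus its first realized edge is the one it would choose as a buyer facing these prices. An ascending auction balances the demand for the vertices, and Finner's inequality again handles the triangles. A common order that agrees with the preferences of all vertices also appears in \textsc{Harmonic Ranking}~\cite{PT26}, where it comes from random multiplicative scores.

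\subsection{Other Related Works}

\paragraph{Oblivious Matching.}
If the realized graph is chosen by an adversary, the problem is called oblivious matching, and its guarantees carry over to our model. On general graphs, the best known ratios are $0.560$ without weights~\cite{DY26} and $0.5014$ with edge weights~\cite{TWZ23}. The bipartite results of~\cite{HSWZ25,PT26} hold in this model.

\paragraph{Patience Constraints.}
The model of~\cite{CIKMR09} also limits the number of queries at each vertex. The benchmark is then the best query policy, which is weaker than ours. See~\cite{BGLMNR12,DGM26} for this line of work.

\paragraph{Stochastic Edge Arrivals.}
In~\cite{GTW21} the edges are realized as in our model, but an adversary chooses their order. Their algorithm lowers the probabilities according to an LP solution and runs \textsc{Greedy}, and it achieves $0.503$ on bipartite graphs. Contention resolution for edges arriving in random order is studied in~\cite{MMG25,MMN24}. Those schemes give a guarantee for each edge, whereas our second phase only needs one for the total size.

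\section{Preliminaries}

Let $G(V,E)$ be a simple graph with $n$ vertices and $m$ edges, where $p_e>0$ for all $e\in E$. Let $E(u)$ be the set of edges at $u$. After a query, the \emph{remaining graph} is obtained by deleting the queried edge if it is not realized, and both of its endpoints if it is. The remaining edges are still realized independently with their original probabilities. Running times refer to the usual model with exact real arithmetic and sampling. Graphs are unweighted until Section~\ref{sec:weighted}.

Fix a deterministic polynomial-time maximum matching algorithm, and let $M^*$ be its output on the realized graph. The suggestion rate of $e$ is
\[
s_e=\Pr[e\in M^*\mid e\text{ is realized}].
\]

\paragraph{Scaled LP.}
Let $T=2.16$, and let $\LP^*$ be the optimal value of
\begin{align*}
\text{Maximize}\quad&\sum_{e\in E}x_e,\\
\text{subject to}\quad&\sum_{e\in E(u)}x_e\le1,&&\forall u\in V,\\
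&0\le x_e\le p_e/T,&&\forall e\in E.
\end{align*}

\begin{lemma}\label{lem:lp}
If $s_e\le1/T$ for all $e\in E$, then $\LP^*\ge\E[\OPT]$.
\end{lemma}
\begin{proof}
The vector $x_e=\Pr[e\in M^*]=p_es_e$ is feasible and has value $\E[\OPT]$.
\end{proof}

\subsection{Suggested Edges}

\begin{lemma}[\cite{CTT12}]\label{lem:suggest}
Let $\OPT'$ be the optimum of the remaining graph after a query of $e$. Then $\E[\OPT']\ge\E[\OPT]-p_e(2-s_e)$.
\end{lemma}
\begin{proof}
If $e$ is not realized, then $M^*$ survives. If $e$ is realized, then deleting its endpoints destroys one edge of $M^*$ when $e\in M^*$, and at most two otherwise.
\end{proof}

\subsection{Events at the Neighbors of a Vertex}

Both of our analyses use the next lemma. Its main step is a special case of Finner's inequality~\cite{Fin92}, whose short proof we include.

\begin{lemma}\label{lem:finner}
Attach independent random variables to the vertices and edges of a simple graph. Fix a vertex $u$ and a set $S$ of its neighbors. For $v\in S$, let $A_v$ be an event determined by the variables of $v$ and of the edges in $E(v)$. Let $X_v$ be the probability that $A_v$ fails, conditioned on all variables except that of the edge $uv$. Then
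\[
\Pr[\text{no }A_v\text{ occurs}]\le\prod_{v\in S}\E[X_v^2]^{1/2}.
\]
If the graph has no triangle, then the events $A_v$ are independent.
\end{lemma}
\begin{proof}
Condition on all variables except those of the edges in $E(u)$. Each $A_v$ now depends only on the variable of $uv$. Hence the probability in question equals $\E[\prod_vX_v]$.

Every variable $\xi$ appears in at most two factors of this product. Replace each factor $f$ that depends on $\xi$ by $(\E_\xi[f^2])^{1/2}$. By Cauchy--Schwarz, the expectation of the product does not decrease. The second moment of each factor is unchanged, and no factor acquires a new variable. After all variables have been treated, the factor of $v$ is the constant $\E[X_v^2]^{1/2}$.

Without triangles, no edge joins two vertices of $S$, so the events depend on disjoint sets of variables.
\end{proof}

\section{Suggest-then-Greedy}\label{sec:main}

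We say that a random time $Y\in[0,\infty]$ has \emph{rate} $h(t)$ if $\Pr[Y>t]=\exp(-\int_0^th(s)\dd s)$ for all $t\geq 0$. Let $H=3.2$. For $x\in(0,1/T]$, define
\[
\tau(x)=\min\left\{H,\ \frac{-\ln(1-Tx)}{x}\right\}\in[T,H].
\]
Given a solution $x$ of the Scaled LP, we drop the edges with $x_e=0$ and let
\[
r_e(t)=x_e\cdot\mathbf 1[t\le\tau(x_e)],\qquad d_u(t)=\sum_{e\in E(u)}r_e(t)\le1.
\]
Let $\gamma=10^{-4}/(m+1)$, where $m$ is the number of edges of the input graph.

\begin{tcolorbox}[title=Suggest-then-Greedy]
\textbf{Phase 1.} Estimate the suggestion rates of the remaining graph by sampling, so that with probability at least $1-\gamma$ all errors are at most $0.0005$. If some edge has an estimate of at least $0.4624$, query one such edge and repeat.

\medskip
\textbf{Phase 2.} Let $x$ be an optimal solution of the Scaled LP of the remaining graph.
\begin{enumerate}
\item Independently give each edge $e$ a \emph{query time} $\theta_e\in[0,\infty]$ with
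\[
\Pr[\theta_e\le t]=\frac{1-\exp(-\int_0^tr_e(s)\dd s)}{p_e}.
\]
\item Independently give each vertex $u$ a \emph{departure time} with rate $(1-d_u(t))e^{-t}$.
\item Scan the edges with finite query times in increasing order. Query $e$ if, at time $\theta_e$, neither endpoint is matched or has departed.
\end{enumerate}
\end{tcolorbox}

The query times are well defined because $1-e^{-x_e\tau(x_e)}\le Tx_e\le p_e$. Departures stand in for the missing edges at vertices with small load, like the dummy edges used in contention resolution~\cite{MMG25}. By Hoeffding's inequality, $O(\log m)$ samples suffice for each estimate. Phase 1 makes at most $m$ queries, so the algorithm runs in polynomial time.

\begin{theorem}\label{thm:main}
On every unweighted graph, \textsc{Suggest-then-Greedy} satisfies $\E[\ALG]\ge0.65\cdot\E[\OPT]$.
\end{theorem}

\subsection{Analysis Framework}

The theorem reduces to the following statement about \textsc{Greedy}.

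\begin{lemma}\label{lem:phase2}
For every feasible solution $x$ of the Scaled LP, Phase 2 matches at least $0.651\cdot\sum_ex_e$ edges in expectation.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\beta_k=0.6501\cdot(1-\gamma)^k$. We show by induction that, from a remaining graph with at most $k$ edges, the algorithm gains at least $\beta_k$ times the expected optimum of that graph. The case $k=0$ is trivial.

For $k\ge1$, the next round of estimates is independent of the realization, and it is accurate with probability at least $1-\gamma$. Fix any accurate estimates. If an edge $e$ is queried, then $s_e\ge0.4619$. By Lemma~\ref{lem:suggest} and induction, the expected gain is at least
\[
p_e+\beta_{k-1}\big(\E[\OPT]-1.5381\,p_e\big)\ge\beta_{k-1}\E[\OPT],
\]
since $0.6501\cdot1.5381<1$. Otherwise $s_e\le0.4629<1/T$ for all $e$, and Lemmas~\ref{lem:lp} and~\ref{lem:phase2} give a gain of at least $0.651\cdot\E[\OPT]$. This completes the induction. Finally, $\beta_m\ge0.6501\cdot(1-10^{-4})>0.65$.
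\end{proof}

From now on, $G$ is the graph at the start of Phase 2. Define the \emph{arrival time} $Y_e$ to be $\theta_e$ if $e$ is realized, and $\infty$ otherwise. Then $Y_e$ has rate $r_e(t)$. All arrival and departure times are independent, and the finite ones are almost surely distinct.

\begin{definition}[Free Vertices and Edges]
A vertex is free at time $t$ if by then it has neither been matched nor departed. An edge is free if both of its endpoints are free. Let $Q_e(t)$ be the probability that $e$ is free at time $t$.
\end{definition}

Phase 2 matches an edge exactly when the edge is free just before its arrival. Until time $Y_e$, the run agrees with the run on $G-e$, which is independent of $Y_e$. Let $q(t)$ be the probability that both endpoints of $e$ are free at time $t$ in the latter run. For $t\le\tau(x_e)$, we have $Q_e(t)=e^{-x_et}q(t)$, and $Y_e$ has density $x_ee^{-x_et}$. Therefore
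\begin{equation}\label{eq:rate}
\Pr[e\text{ is matched}]=x_e\int_0^{\tau(x_e)}Q_e(t)\dd t.
\end{equation}
It remains to lower bound $Q_e(t)$. We use the functions
\[
a(t)=1-e^{-t},\qquad I(t)=\int_0^te^{-a(s)}\dd s,\qquad D(\delta,t)=\int_0^te^{-a(s)}\big(e^{\delta a(s)}-1\big)\dd s.
\]
We also need two inequalities that do not involve the graph. Both are proved in Appendix~\ref{app}.

\begin{claim}\label{cl:moment}
For all $x\in(0,1)$ and $t\ge0$, we have $1-\int_0^t2xe^{-(1+x)s}\dd s\le e^{-2x\,a(t)}$.
\end{claim}

\begin{claim}\label{cl:gamma}
For all $x\in(0,1/T]$, we have $\Gamma(x)\ge0.651$, where
\[
\Gamma(x)=\int_0^{\tau(x)}e^{-3t/2}\Big(1+\big(\tfrac32-x\big)t-2(1-x)I(t)\Big)\dd t-2(1-x)\int_0^He^{-3t/2}D(2x,t)\dd t.
\]
\end{claim}

\subsection{Upper Bounding Free Vertices}

Fix an edge $e=uv$. The \emph{auxiliary run} is Phase 2 on $G-\{u,v\}$, with the same arrival and departure times as the actual run. For $z\notin\{u,v\}$, let $\delta_z=x_{uz}+x_{vz}$, where $x$ is $0$ on non-edges.

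\begin{lemma}\label{lem:vertex}
In the auxiliary run, $z$ is free at time $t$ with probability at most $e^{-(1-\delta_z)a(t)}$.
\end{lemma}
\begin{proof}
Consider an edge $f=zz'$ of $G-\{u,v\}$. Let $Y'$ be the minimum of the departure time of $z'$ and the arrival times of the other edges at $z'$ in this graph. Let $A_{z'}$ be the event that $Y_f\le t$ and $Y_f<Y'$. On this event, $z'$ is free when $f$ arrives, so $z$ is not free at time $t$.

Let $t'=\min\{t,\tau(x_f)\}$. In the notation of Lemma~\ref{lem:finner}, we have $X_{z'}=\exp(-x_f\min\{t',Y'\})$. At any time $s\le t'$, the rate of $Y'$ is at most $(d_{z'}(s)-x_f)+(1-d_{z'}(s))=1-x_f$. By Claim~\ref{cl:moment},
\[
\E[X_{z'}^2]=1-\int_0^{t'}2x_fe^{-2x_fs}\Pr[Y'>s]\dd s\le1-\int_0^{t'}2x_fe^{-(1+x_f)s}\dd s\le e^{-2x_fa(t')}.
\]
Note that $x_fa(t')=\int_0^tr_f(s)e^{-s}\dd s$. The departure time of $z$ is independent of the events $A_{z'}$. By Lemma~\ref{lem:finner}, the probability that $z$ is free is at most
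\[
\exp\bigg(-\int_0^t\Big(1-d_z(s)+\sum_{z'\notin\{u,v\}}r_{zz'}(s)\Big)e^{-s}\dd s\bigg).
\]
The inner bracket equals $1-r_{uz}(s)-r_{vz}(s)$, which is at least $1-\delta_z$.
\end{proof}

\subsection{Lower Bounding Free Edges}

For the edge $e=uv$, define the error term $P_e(t)=\sum_{z\notin\{u,v\}}\delta_zD(\delta_z,t)\ge0$.

\begin{lemma}\label{lem:edge}
For all $t\le\tau(x_e)$, we have $Q_e(t)\ge\exp\big(-x_et-2(1-x_e)I(t)-P_e(t)\big)$.
\end{lemma}
\begin{proof}
As long as $u$ and $v$ are both free, the actual run and the auxiliary run agree on all other vertices. Hence $e$ is free at time $t$ if and only if none of the following happens by time $t$:
\begin{itemize}
\item $e$ arrives;
\item $u$ or $v$ departs;
\item an edge $uz$ or $vz$ arrives while $z$ is free in the auxiliary run.
\end{itemize}
Let $Z_z(s)$ indicate that $z$ is free at time $s$ in the auxiliary run. It equals $1$ on an initial interval of time. The auxiliary run is independent of the departure times of $u,v$ and of the arrival times of their edges. Conditioning on this run gives $Q_e(t)=\E[\exp(-\int_0^th(s)\dd s)]$, where
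\[
h(s)=x_e+\big(2-d_u(s)-d_v(s)\big)e^{-s}+\sum_{z\notin\{u,v\}}\big(r_{uz}(s)+r_{vz}(s)\big)Z_z(s).
\]
We have $e^{-s}\le e^{-a(s)}$, and Lemma~\ref{lem:vertex} gives $\E[Z_z(s)]\le e^{-a(s)}+e^{-a(s)}(e^{\delta_za(s)}-1)$. Since $r_e(s)=x_e$ for $s\le t$, the coefficients of $e^{-s}$ and of the $Z_z(s)$ in $h(s)$ add up to $2(1-x_e)$. Using also $r_{uz}(s)+r_{vz}(s)\le\delta_z$, we obtain
\[
\E[h(s)]\le x_e+2(1-x_e)e^{-a(s)}+\sum_{z\notin\{u,v\}}\delta_ze^{-a(s)}\big(e^{\delta_za(s)}-1\big).
\]
The lemma follows by integrating and applying Jensen's inequality.
\end{proof}

Next we charge the error terms to the edges that cause them.

\begin{lemma}\label{lem:charge}
For all $t\ge0$, we have $\sum_ex_eP_e(t)\le\sum_e2x_e(1-x_e)D(2x_e,t)$.
\end{lemma}
\begin{proof}
The function $\delta\mapsto\delta D(\delta,t)$ is a power series with nonnegative coefficients, so it is convex for $\delta\ge0$. As $\delta_z$ is the average of $2x_{uz}$ and $2x_{vz}$,
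\[
\delta_zD(\delta_z,t)\le x_{uz}D(2x_{uz},t)+x_{vz}D(2x_{vz},t).
\]
Thus $P_e(t)\le\sum_{f\sim e}x_fD(2x_f,t)$, where $f\sim e$ means that $f$ and $e$ share exactly one endpoint. Multiply by $x_e$ and sum over $e$. The lemma follows because $\sum_{e\sim f}x_e\le2(1-x_f)$ for every $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
For every real $Z$, we have $e^{-Z}\ge e^{-3t/2}(1+\frac32t-Z)$. Apply this to the bound of Lemma~\ref{lem:edge} and substitute into~\eqref{eq:rate}. Since $P_e(t)\ge0$ and $\tau(x_e)\le H$, the probability that $e$ is matched is at least
\[
x_e\int_0^{\tau(x_e)}e^{-3t/2}\Big(1+\big(\tfrac32-x_e\big)t-2(1-x_e)I(t)\Big)\dd t-x_e\int_0^He^{-3t/2}P_e(t)\dd t.
\]
By Lemma~\ref{lem:charge}, the sum over all edges is at least $\sum_ex_e\Gamma(x_e)$. Claim~\ref{cl:gamma} finishes the proof.
\end{proof}

\section{Priced Greedy}\label{sec:weighted}

Now each edge has a known weight $w_e\ge0$, and $\ALG$ and $\OPT$ denote total weights.

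\begin{theorem}\label{thm:weighted}
For every $\epsilon\in(0,0.1)$, there is an algorithm for edge-weighted query-commit matching that runs in time $\mathrm{poly}(n,1/\epsilon)$ and has ratio at least $(1-6\epsilon)\alpha$. Here $\alpha=1-1/\sqrt{2e}>0.5711$ on general graphs, and $\alpha=1-1/e$ on triangle-free graphs.
\end{theorem}

Let $B=\max_ep_ew_e\le\E[\OPT]$. We may assume $B>0$. Let $\Delta=\epsilon B/n$. The algorithm fixes its order before making any query.

\begin{tcolorbox}[title=Priced Greedy]
\begin{enumerate}
\item Compute prices $y_u\ge0$ as in Lemma~\ref{lem:prices}.
\item Let $\hat w_e=w_e-\Delta U_e$, where the $U_e$ are independent and uniform in $[0,1]$.
\item Scan the edges $uv$ in decreasing order of $\hat w_{uv}-y_u-y_v$. Query $uv$ if $w_{uv}\ge|y_u-y_v|$ and both endpoints are unmatched.
\end{enumerate}
\end{tcolorbox}

We treat the two cases together. Define a concave function $\psi$ on $[0,1]$ by $\psi(0)=0$ and
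\[
\psi'(N)=\min\{1,1/(2N)\}\ \text{ for general graphs},\qquad\psi'(N)=1\ \text{ for triangle-free graphs}.
\]
Let $\ell=\psi(1)$, which equals $(1+\ln2)/2$ and $1$ respectively. In both cases $\alpha=1-e^{-\ell}$.

\subsection{Demands}

Fix any prices $y$. The \emph{gain of $v$ from a neighbor $u$} is $\hat w_{uv}-y_u$ if $uv$ is realized, and $-\infty$ otherwise. Let $g_v$ be the maximum of $0$ and all gains of $v$. We say that $v$ \emph{chooses} $u$ if its gain from $u$ is positive and equals $g_v$.

Every realized edge satisfies $w_{uv}-\Delta\le y_u+g_v$ and $w_{uv}-\Delta\le y_v+g_u$. Summing both inequalities over an optimal matching gives
\begin{equation}\label{eq:dual}
\sum_v\big(y_v+\E[g_v]\big)\ge2\,\E[\OPT]-n\Delta.
\end{equation}
This bound is a dual form of the constraints in the Natural LP used in~\cite{GKS19,FLW26}.

For $t\ge0$, let $F_{vu}(t)$ be the probability that the gain of $v$ from $u$ is at most $t$. This function is continuous and piecewise linear. Let $\sigma_{vu}(t)=\prod_{z\ne u}F_{vz}(t)$, where $z$ ranges over the neighbors of $v$. Let $N_v(t)=\Pr[g_v>t]=1-\sigma_{vu}(t)F_{vu}(t)$. Then $v$ chooses $u$ with probability $\int_0^\infty\sigma_{vu}\dd F_{vu}$. We discount this probability to pay for triangles.

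\begin{definition}[Demands]
The demand of $v$ for $u$ is $c_{vu}=\int_0^\infty\psi'(N_v(t))\,\sigma_{vu}(t)\dd F_{vu}(t)$. The total demand for $u$ is $C_u=\sum_vc_{vu}$.
\end{definition}

The product rule gives $\sum_u\sigma_{vu}\dd F_{vu}=-\mathrm dN_v$. The gain of $v$ from $u$ never exceeds $w_{uv}-y_u$, and $\psi(N)\ge\ell N$ by concavity. Integrating by parts for the second bound, we get
\begin{equation}\label{eq:giver}
\sum_uc_{vu}=\psi(N_v(0))\le\ell,\qquad\sum_u(w_{uv}-y_u)\,c_{vu}\ge\int_0^\infty\psi(N_v(t))\dd t\ge\ell\cdot\E[g_v].
\end{equation}

\begin{lemma}\label{lem:chosen}
For every set $S$ of neighbors of $u$, some vertex of $S$ chooses $u$ with probability at least $1-\exp(-\sum_{v\in S}c_{vu})$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:finner}, where $A_v$ is the event that $v$ chooses $u$. In the triangle-free case these events are independent and have probabilities $c_{vu}$, which gives the bound. In the general case it suffices to show that $\E[X_v^2]\le e^{-2c_{vu}}$.

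Write $F,\sigma,N$ for $F_{vu},\sigma_{vu},N_v$. Let $Y$ be the maximum of $0$ and the gains of $v$ from neighbors other than $u$. Then $X_v=F(Y)$ and $\Pr[Y\le t]=\sigma(t)$, so $\E[X_v^2]=1-\int_0^\infty2\sigma F\dd F$. Define
\[
R(t)=\frac1{F(t)}\int_0^t2\sigma F\dd F,
\]
with $R(t)=0$ when $F(t)=0$. Then $R(0)=0$ and $R(\infty)=1-\E[X_v^2]$. We may assume $R(\infty)<1$. Since $\sigma$ is nondecreasing, $R=\lambda\sigma F=\lambda(1-N)$ for some $\lambda=\lambda(t)\in[0,1]$. Differentiating the definition gives $\mathrm dR=(2-\lambda)\sigma\dd F\ge0$. Hence
\[
-\frac12\ln\E[X_v^2]=\int_0^\infty\frac{\mathrm dR}{2(1-R)}=\int_0^\infty\frac{2-\lambda}{2(1-\lambda(1-N))}\,\sigma\dd F.
\]
For fixed $N$, the fraction is monotone in $\lambda$. It equals $1$ at $\lambda=0$ and $1/(2N)$ at $\lambda=1$. So it is at least $\psi'(N)$, and the integral is at least $c_{vu}$.
\end{proof}

\subsection{Computing the Prices}

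We use an ascending auction in the style of Kelso and Crawford~\cite{KC82}.

\begin{lemma}\label{lem:prices}
In time $\mathrm{poly}(n,1/\epsilon)$ we can find prices $y\ge0$ such that $C_u\le\ell$ for all $u$, and $C_u\ge\ell-2\epsilon$ whenever $y_u>0$.
\end{lemma}
\begin{proof}
Substitute $t=w_{uv}-y_u-\Delta U$ in the definition of the demand. This gives $c_{vu}=p_{uv}\int_0^1\phi(U)\dd U$, where $\phi(U)=0$ if $t\le0$, and otherwise
\[
\phi(U)=\sigma_{vu}(t)\cdot\psi'\big(1-(1-p_{uv}U)\,\sigma_{vu}(t)\big).
\]
Since $\psi'$ is nonincreasing, we have the following three properties.
\begin{itemize}
\item The function $\phi$ is nonincreasing with values in $[0,1]$. So left Riemann sums with $\lceil n/\epsilon\rceil$ points give an estimate $\hat C_u\in[C_u,C_u+\epsilon]$.
\item Raising a price other than $y_u$ cannot decrease $\sigma_{vu}$, so it cannot decrease $C_u$.
\item Let $\eta=\epsilon\Delta/n$. After $y_u$ rises by $\eta$, the new value of $\phi$ at any $U\le1-\eta/\Delta$ is at least its old value at $U+\eta/\Delta$. So $c_{vu}$ drops by at most $\eta/\Delta$, and $C_u$ drops by at most $\epsilon$.
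\end{itemize}
Start from $y=0$. While some vertex has $\hat C_u>\ell$, raise its price by $\eta$. At termination $C_u\le\ell$ for all $u$. Right after the last raise of $y_u$ we have $C_u\ge\ell-2\epsilon$, and $C_u$ does not decrease afterwards.

It remains to bound the number of raises. Just before a raise of $y_u$, we have $C_u>1/2$. So the edges at $u$ with $w_e>y_u$ have total probability above $1/2$. Hence $y_u/2\le\sum_{e\in E(u)}p_ew_e\le nB$. Each price is therefore raised at most $2n^3/\epsilon^2+1$ times.
\end{proof}

\subsection{Approximation Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
When an edge $uv$ is matched, give $u$ the share $b_{vu}=(w_{uv}+y_u-y_v)/2$, and give $v$ the share $b_{uv}$. The two shares add up to $w_{uv}$. Both are nonnegative because $w_{uv}\ge|y_u-y_v|$. An unmatched vertex has share $0$.

We claim that if $v$ chooses $u$, then the share of $u$ is at least $b_{vu}-\Delta/2$. We may assume $b_{vu}>0$. Since also $w_{uv}>y_u$, we have $w_{uv}\ge|y_u-y_v|$. The edge $uv$ is the first realized edge at $v$ in the scan, so $v$ is unmatched when $uv$ is reached. Thus $u$ is matched by some edge $uz$ that is scanned no later than $uv$. This edge satisfies
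\[
w_{uz}-y_z\ge\hat w_{uz}-y_z\ge\hat w_{uv}-y_v\ge w_{uv}-y_v-\Delta,
\]
which proves the claim.

For $\theta\ge0$, let $S_\theta$ be the set of neighbors $v$ of $u$ with $b_{vu}-\Delta/2>\theta$. Recall that $C_u\le\ell$, and note that $1-e^{-c}\ge(\alpha/\ell)c$ for $c\in[0,\ell]$. By the claim and Lemma~\ref{lem:chosen}, the share of $u$ exceeds $\theta$ with probability at least $(\alpha/\ell)\sum_{v\in S_\theta}c_{vu}$. Integrate over $\theta$ and sum over $u$:
\begin{align*}
\E[\ALG]&\ge\frac\alpha{2\ell}\sum_u\sum_vc_{vu}\big((w_{uv}-y_u)+2y_u-y_v-\Delta\big)\\
&\ge\frac\alpha{2\ell}\Big(\ell\sum_v\E[g_v]+2(\ell-2\epsilon)\sum_uy_u-\ell\sum_vy_v-\ell n\Delta\Big)\\
&\ge\frac\alpha2\Big((1-5\epsilon)\sum_v\big(\E[g_v]+y_v\big)-n\Delta\Big).
\end{align*}
The second inequality uses~\eqref{eq:giver} and Lemma~\ref{lem:prices}, and the third uses $\ell\ge4/5$. By~\eqref{eq:dual} and $n\Delta\le\epsilon\,\E[\OPT]$, the last expression is at least $(1-6\epsilon)\alpha\cdot\E[\OPT]$.
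\end{proof}

\section{Hardness Results}

Costello et al.~\cite{CTT12} proved an upper bound of $0.898$ for unweighted graphs. With edge weights, a small instance gives a slightly stronger bound.

\begin{theorem}
No algorithm for edge-weighted query-commit matching has ratio above $48/55$.
\end{theorem}
\begin{proof}
Take the complete graph on four vertices. Two disjoint edges have weight $3$ and probability $1$. The other four have weight $4$ and probability $1/2$. A perfect matching of weight $8$ is realized with probability $1-(3/4)^2=7/16$. So $\E[\OPT]=6+2\cdot7/16=55/8$.

Once an algorithm matches its first edge, it can only add the opposite edge. If the first edge has weight $3$, the total is at most $6$. If it has weight $4$, then the opposite edge is either known to be absent or still unqueried, and the expected total is at most $4+4/2=6$. Thus $\E[\ALG]\le6$.
\end{proof}

\section{Conclusion}

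We showed that unweighted query-commit matching on general graphs admits a ratio above $1-1/e$, and we improved the edge-weighted ratio to $0.571$. The optimal ratios remain unknown.

Two questions seem within reach. First, if the constant in Lemma~\ref{lem:phase2} could be raised to $T/(1+T)$, then taking $T=2$ would bring the ratio to $2/3$, up to sampling error. Is this ratio attainable? Second, our edge-weighted analysis loses only on triangles. Can $1-1/e$ be reached on all edge-weighted graphs?

\begin{thebibliography}{99}\small
\bibitem{BGLMNR12} N. Bansal, A. Gupta, J. Li, J. Mestre, V. Nagarajan, and A. Rudra. When LP is the cure for your matching woes: Improved bounds for stochastic matchings. \emph{Algorithmica}, 2012.
\bibitem{CIKMR09} N. Chen, N. Immorlica, A. Karlin, M. Mahdian, and A. Rudra. Approximating matches made in heaven. \emph{ICALP}, 2009.
\bibitem{CHLT25} Z. Chen, Z. Huang, D. Li, and Z. G. Tang. Prophet secretary and matching: the significance of the largest item. \emph{SODA}, 2025.
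\bibitem{CHS24} Z. Chen, Z. Huang, and E. Sun. Stochastic online correlated selection. \emph{FOCS}, 2024.
\bibitem{CTT12} K. Costello, P. Tetali, and P. Tripathi. Stochastic matching with commitment. \emph{ICALP}, 2012.
\bibitem{DF23} M. Derakhshan and A. Farhadi. Beating $(1-1/e)$-approximation for weighted stochastic matching. \emph{SODA}, 2023.
\bibitem{DGM26} M. Derakhshan, A. Ghasemi, and C. MacRury. Approximation algorithms for action-reward query-commit matching. arXiv:2603.13487, 2026.
\bibitem{DY26} M. Derakhshan and T. Yu. A unified framework for analysis of randomized greedy matching algorithms. arXiv:2604.00331, 2026.
\bibitem{DF91} M. Dyer and A. Frieze. Randomized greedy matching. \emph{Random Structures \& Algorithms}, 1991.
\bibitem{FLW26} Y. Feng, H. Li, and X. Wu. Online matching with KIID edge arrivals. arXiv:2606.16537, 2026.
\bibitem{Fin92} H. Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Annals of Probability}, 1992.
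\bibitem{FTWWZ21} H. Fu, Z. G. Tang, H. Wu, J. Wu, and Q. Zhang. Random order vertex arrival contention resolution schemes for matching, with applications. \emph{ICALP}, 2021.
\bibitem{GKS19} B. Gamlath, S. Kale, and O. Svensson. Beating greedy for stochastic bipartite matching. \emph{SODA}, 2019.
\bibitem{GTW21} N. Gravin, Z. G. Tang, and K. Wang. Online stochastic matching with edge arrivals. \emph{ICALP}, 2021.
\bibitem{HSWZ25} Z. Huang, E. Sun, X. Wu, and J. Zhao. Edge-weighted matching in the dark. \emph{FOCS}, 2025.
\bibitem{KVV90} R. Karp, U. Vazirani, and V. Vazirani. An optimal algorithm for on-line bipartite matching. \emph{STOC}, 1990.
\bibitem{KC82} A. Kelso and V. Crawford. Job matching, coalition formation, and gross substitutes. \emph{Econometrica}, 1982.
\bibitem{MMN24} W. Ma, C. MacRury, and P. Nuti. Online matching and contention resolution for edge arrivals with vanishing probabilities. \emph{EC}, 2024.
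\bibitem{MM24} C. MacRury and W. Ma. Random-order contention resolution via continuous induction: Tightness for bipartite matching under vertex arrivals. \emph{STOC}, 2024.
\bibitem{MMG25} C. MacRury, W. Ma, and N. Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. \emph{Operations Research}, 2025.
\bibitem{PT26} B. Peng and Z. G. Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.
\bibitem{TWZ23} Z. G. Tang, X. Wu, and Y. Zhang. Toward a better understanding of randomized greedy matching. \emph{Journal of the ACM}, 2023.
\end{thebibliography}

\appendix
\section{Missing Proofs and Calculations}\label{app}

\begin{proof}[Proof of Claim~\ref{cl:moment}]
Let $\sigma=e^{-t}$. The left side equals $f(\sigma)=(1-x+2x\sigma^{1+x})/(1+x)$. We must show that $g(\sigma)=\ln f(\sigma)+2x(1-\sigma)$ is nonpositive on $[0,1]$.

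The derivative $g'(\sigma)=2x(\sigma^x/f(\sigma)-1)$ has the sign of $k(\sigma)=\sigma^x-f(\sigma)$. We have $k(0)<0$, $k(1)=0$, and $k'(\sigma)=x\sigma^{x-1}(1-2\sigma)$. So $k$ is first negative and then nonnegative, and $g$ attains its maximum at an endpoint. Finally, $g(1)=0$ and $g(0)=2x-\ln\frac{1+x}{1-x}\le0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:gamma}]
Write $\tau=\tau(x)$, and note that $x<1/2$. Extending both integrals to infinity gives $\Gamma(x)=\Gamma_0-\Gamma_1+\Gamma_2$, where
\begin{align*}
\Gamma_0&=\int_0^\infty e^{-3t/2}\Big(1+\big(\tfrac32-x\big)t-2(1-x)\int_0^te^{-(1-2x)a(s)}\dd s\Big)\dd t,\\
\Gamma_1&=\int_\tau^\infty e^{-3t/2}\Big(1+\big(\tfrac32-x\big)t-2(1-x)I(t)\Big)\dd t,\\
\Gamma_2&=2(1-x)\int_H^\infty e^{-3t/2}D(2x,t)\dd t.
\end{align*}
We use repeatedly that, for an affine function $L$,
\begin{equation}\label{eq:affine}
\int_b^\infty e^{-3t/2}L(t)\dd t=\tfrac23\,e^{-3b/2}\,L\big(b+\tfrac23\big).
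\end{equation}

\smallskip\noindent\textbf{Bounding $\Gamma_0$.}
Let $y=1-2x>0$. Exchange the two integrals and substitute $z=a(s)$:
\[
\Gamma_0=\frac43-\frac{4x}9-\frac43(1-x)\int_0^1\sqrt{1-z}\;e^{-yz}\dd z.
\]
The Taylor polynomial of degree four is an upper bound on $e^{-yz}$. For $j=0,\dots,4$, the integrals $\int_0^1z^j\sqrt{1-z}\dd z$ are $\frac23,\frac4{15},\frac{16}{105},\frac{32}{315},\frac{256}{3465}$. Hence
\begin{align*}
\Gamma_0&\ge\frac43-\frac{4x}9-\frac89(1-x)\Big(1-\frac{2y}5+\frac{4y^2}{35}-\frac{8y^3}{315}+\frac{16y^4}{3465}\Big)\\
&\ge0.7168-0.2354x+0.1734x^2+0.1847x^3-0.0165x^4+0.0656x^5\\
&\ge0.7168-0.2354x+0.173x^2+0.176x^3.
\end{align*}
The second line expands the polynomial and rounds each coefficient down. The third uses $x<1/2$.

\smallskip\noindent\textbf{Bounding $\Gamma_2$.}
With $\sigma=e^{-s}$, we have $a(s)e^{-a(s)}=(1-\sigma)e^{\sigma-1}\ge(1-\sigma^2)/e$. Thus
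\[
D(2x,t)\ge2x\int_0^ta(s)e^{-a(s)}\dd s\ge\frac{2x}e\Big(t-\frac12\Big).
\]
By~\eqref{eq:affine}, $\Gamma_2\ge\frac83e^{-5.8}(3.2+\frac16)\,x(1-x)\ge0.027\,x(1-x)$. Therefore
\begin{equation}\label{eq:sum}
\Gamma_0+\Gamma_2\ge0.7168-0.2084x+0.146x^2+0.176x^3.
\end{equation}

\smallskip\noindent\textbf{Bounding $\Gamma_1$.}
Expanding $e^{-a(s)}$ in powers of $e^{-s}$ gives
\[
I(t)=\frac1e\Big(t+\sum_{j\ge1}\frac{1-e^{-jt}}{j\cdot j!}\Big).
\]
For $t\ge T$, the first four terms of the sum add up to more than $1.197$. So $I(t)\ge0.3678t+0.44$, and the bracket in $\Gamma_1$ is at most
\[
L(t)=0.12+0.7644t+x(0.88-0.2644t).
\]
We distinguish two cases.

\smallskip\noindent\emph{Case 1: $x\le0.28$.}
Let $d=\tau-T\ge0$. By~\eqref{eq:affine} and the inequality $1+z\le e^z$,
\[
\Gamma_1\le\tfrac23e^{-3.24-1.5d}\,(2.281+0.7644d+0.133x)\le0.0596\,e^{-1.16d+0.06x}.
\]
The series of the logarithm shows that $-\ln(1-Tx)/x-T\ge2.332x+3.359x^2+5.44x^3$. This cubic is below $H-T=1.04$ for $x\le0.28$, so it is a lower bound on $d$. Hence
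\[
1.16d-0.06x\ge x(2.645+3.89x+6.31x^2)\ge x(2.45+6.03x)\ge-\ln(1-2.45x).
\]
The second inequality holds because $0.195-2.14x+6.31x^2$ has negative discriminant. The third holds because $-\ln(1-2.45x)/x$ is convex, tends to $2.45$ as $x\to0$, and is below $4.138$ at $x=0.28$. It follows that $\Gamma_1\le0.0596-0.146x$. Using~\eqref{eq:sum} and $x^3\ge0.32x^2-0.0256x$,
\[
\Gamma(x)\ge0.6572-0.067x+0.202x^2\ge0.6572-\frac{0.067^2}{4\cdot0.202}>0.651.
\]

\smallskip\noindent\emph{Case 2: $x\ge0.28$.}
The function $-\ln(1-Tx)/x$ is increasing and exceeds $3.3$ at $x=0.28$. So $\tau=H$. The coefficient of $x$ in $L(H+\frac23)$ is negative, and~\eqref{eq:affine} gives $\Gamma_1\le\frac23e^{-4.8}\cdot3.076\le0.0169$. Using~\eqref{eq:sum} and $x^3\ge0.8x^2-0.16x$,
\[
\Gamma(x)\ge0.6999-0.2366x+0.2868x^2\ge0.6999-\frac{0.2366^2}{4\cdot0.2868}>0.651.\qedhere
\]
\end{proof}

\end{document}
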